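# Fourth-Order Asymptotics for Fixed-Length Lossy Compression of Memoryless Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan recently expanded the logarithm of the minimum codebook size for lossy compression of a finite-alphabet memoryless source up to an unspecified $O(1)$ term. We evaluate this term, allowing an arbitrary source alphabet and a finite reconstruction alphabet. For positive dispersion and outside lattice cases, we locate it in an explicit interval of length at most $1-\gamma<0.423$ nats, where $\gamma$ is Euler's constant. The interval shrinks when two source letters have nearly equal distortion rows. For a broad class of infinite-alphabet sources it is a single point, which gives the expansion up to $o(1)$ and shows that random coding attains the optimal constant. We also bound the term in the lattice and zero-dispersion cases. The main new ingredient is a converse showing that, for these infinite-alphabet sources, the distortion balls of any codebook asymptotically cover no more than independent balls would.

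## I. Introduction

In fixed-length lossy source coding, a block $X^n\sim P^n$ is represented by one of $M$ reconstruction words. Let $M^*(n,D,\varepsilon)$ be the least $M$ for which the per-letter distortion exceeds $D$ with probability at most $\varepsilon$. Its exponential growth rate is Shannon's rate-distortion function $R$. Ingber and Kochman [2] and Kostina and Verdú [3] found the second-order term, which involves the dispersion $V$. For finite alphabets and interior distortion levels, Tan [1] then proved
$$\log M^*(n,D,\varepsilon)=nR+\sqrt{nV}\,\mathsf Q^{-1}(\varepsilon)+\tfrac12\log n+O(1), \tag{1}$$
where $\mathsf Q$ is the standard Gaussian tail. To our knowledge this is the sharpest previous result.

The next term depends on how distortion balls overlap. If a source word lies in $\Lambda$ balls on average, a random code misses it with probability about $e^{-\Lambda}$. The union bound guarantees only a miss probability of $(1-\Lambda)_+$. The difference affects the constant in (1).

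### A. Main Contribution

For $V>0$ and $t=\mathsf Q^{-1}(\varepsilon)$, we identify a function $\Psi$ such that
$$\log M^*=nR+\sqrt{nV}\,t+\tfrac12\log n+\frac{\mu_3}{6V}(t^2-1)-\Psi(t)-\gamma+\theta_n,$$
with $-(1-\gamma)-o(1)\le\theta_n\le o(1)$ outside lattice cases. Here $\mu_3$ is the third central moment of the tilted information. Theorem 1 covers every source treated in [1], as well as infinite source alphabets.

We also go beyond the union bound. Swapping two source letters preserves the source distribution and moves the distortions of all codewords at once. We show that codewords near the distortion threshold cannot move in a negatively correlated way. When the moves are small, this forces a miss probability of nearly $e^{-\Lambda}$. Consequently $\theta_n\to0$ for the infinite-alphabet sources of Corollary 2. For a fixed finite alphabet we obtain an interval, not the exact constant.

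### B. Other Related Work

Moulin [4] bounded the analogous constant in channel coding to within a few nats. His refined bounds for lossy compression rely on ball estimates refuted in [1, Sec. II-B]. Elkayam and Feder [5] give one-shot bounds optimized over the codeword distribution. From [1] we take the joint local control of tilted information and distortion under the reverse distribution, and the argument for its nondegeneracy.

Hoehner and Kur [6] showed that random partial coverings of the sphere are asymptotically optimal among antipodal families of $e^{o(\sqrt n)}$ caps. Mulgund [7] compared correlated and independent Gaussian maxima. Both use Gaussian correlation inequalities, which do not apply to our sources.

Our swap argument draws instead on the competing particle systems of Ruzmaikina and Aizenman [8] and Arguin and Aizenman [9]. Lemma 9(ii) is an analogue of Talagrand's positivity principle [10], and Lemma 10 is an approximate form of Slepian's inequality [11].

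## II. Problem Formulation and Main Result

### A. Source Model and Definitions

Let $\mathcal X$ be a standard Borel space, $\mathcal Y$ a finite set, and $d:\mathcal X\times\mathcal Y\to[0,\infty)$ bounded and measurable. Logarithms are natural. We assume
$$\mathbb E\min_y d(X,y)<D<\min_y\mathbb E\,d(X,y).$$
Fix an optimal output distribution $q_*$ and the corresponding multiplier $\lambda>0$. Put
$$\jmath(x)=-\log\sum_yq_*(y)e^{\lambda(D-d(x,y))},\qquad r(x,y)=e^{\jmath(x)+\lambda(D-d(x,y))},\qquad s_y=\mathbb E\,r(X,y).$$
The standard optimality conditions [12], [3] state that $\mathbb E\jmath(X)=R$, that $s_y\le1$ with equality on $\operatorname{supp}q_*$, and that the test channel $q_*(y)r(x,y)$ has mean distortion $D$. Let $V$ and $\mu_3$ be the second and third central moments of $\jmath(X)$. Define $\mathcal Y_0=\{y:s_y=1\}$ and the reverse distributions $p_y(dx)=r(x,y)P(dx)/s_y$.

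**The ball profile.** Choose bounded, centered functions $\xi=(\xi_1,\dots,\xi_m)$, orthonormal in $L^2(P)$, whose span contains the centered versions of $\jmath$, $r(\cdot,y)$ and $r(\cdot,y)d(\cdot,y)$ for all $y$. If $V>0$, take $\xi_1=(\jmath-R)/\sqrt V$. Let $v_y$ and $\Sigma_y$ be the mean and covariance of $(\xi(X),\lambda(D-d(X,y)))$ under $p_y$. Set
$$\mathcal Q=\Big\{q\in\mathcal P(\mathcal Y_0):\sum_yq(y)v_y=0\Big\},\quad \mathcal V=\Big\{\sum_{y\in\mathcal Y_0}w_yv_y:w\ge0\Big\},\quad \Sigma_q=\sum_yq(y)\Sigma_y .$$
The set $\mathcal Q$ is compact and contains $q_*$. By Lemma 5, its elements are optimal output distributions and each $\Sigma_q$ is nonsingular.

Write $\varphi_\Sigma$ for the centered Gaussian density with covariance $\Sigma$, and $\varphi$ for the standard one. For $u\in\mathbb R^m$ and a finitely supported distribution $\pi$ on $\mathcal Q\times\mathcal V$, define
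$$g_{q,v}(u)=\frac{\varphi_{\Sigma_q}((u,0)-v)}{\varphi(u)},\qquad g_\pi=\int g_{q,v}\,d\pi .$$
Let $G=(G_1,G')$ be standard Gaussian in $\mathbb R^m$. For $V>0$, put
$$\Psi(t)=\sup_\pi\mathbb E\log g_\pi(t,G').$$
This is finite, because $g_\pi(u)\le Ce^{\|u\|^2/2}$ and $\log g_{q_*,0}$ is quadratic.

**Three parameters.** The effect of exchanging two source letters is measured by
$$\Delta(x,y,x',y')=\lambda\,[d(x,y)+d(x',y')-d(x',y)-d(x,y')].$$

- $\tau$ is the maximal lattice span of $\jmath(X)$. It is $0$ if $\jmath(X)$ is nonlattice or constant.
- $\ell_q$ is the largest positive number such that $\Delta(X,y,X',y')\in\ell_q\mathbb Z$ almost surely for all $y,y'\in\operatorname{supp}q$, where $(X,X')\sim P^2$. It is $0$ if there is no such number. Put $\ell=\max_{q\in\mathcal Q}\ell_q$.
- For $\mathcal S\subset\mathcal X$ with $P(\mathcal S)>0$, let $\|\Delta\|_{\mathcal S}$ be the essential supremum of $|\Delta|$ over $x,x'\in\mathcal S$ and $y,y'\in\operatorname{supp}q_*$. If $\mathcal Q=\{q_*\}$, then $\sigma$ is the infimum of the nonzero values of $\|\Delta\|_{\mathcal S}$. Otherwise $\sigma=\infty$.

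Note that $\ell\le\sigma$. With the absolute constant $C_0$ of Proposition 11, put $\kappa=\min\{1,C_0\sigma^{1/5}\}$ and
$$\psi_\kappa(x)=\max\{0,\,1-x,\,e^{-x}-\kappa\},\qquad \Gamma=\int_0^\infty\frac{e^{-x}-\psi_\kappa(x)}{x}\,dx .$$
At $\kappa=1$ the integral equals $1-\gamma$. Its numerator is always at most $\min\{x^2/2,\kappa,e^{-x}\}$. Hence, for an absolute constant $C$,
$$0\le\Gamma\le\min\{1-\gamma,\;C\sigma^{1/6}\}.$$

### B. Main Result and Discussions

**Theorem 1.** Let $\varepsilon_n\to\varepsilon\in(0,1)$, and write $M_n^*=M^*(n,D,\varepsilon_n)$ and $t=\mathsf Q^{-1}(\varepsilon)$.

(a) Suppose $V>0$. Put $a=\ell+\tau/2$ and
$$b_n=nR+\sqrt{nV}\,\mathsf Q^{-1}(\varepsilon_n)+\frac{\mu_3}{6V}(t^2-1).$$
Then
$$\log M_n^*=b_n+\tfrac12\log n-\Psi(t)-\gamma+\theta_n,\qquad -\Gamma-a-o(1)\le\theta_n\le a+o(1).$$

(b) Suppose $V=0$, and let $K\in\mathbb R$. Then
$$\inf_\pi\mathbb E\exp\big(-e^{K-\ell}g_\pi(G)\big)<\varepsilon\ \Longrightarrow\ \log M_n^*\le nR+\tfrac12\log n+K+o(1),$$
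$$\inf_\pi\mathbb E\,\psi_\kappa\big(e^{K+\ell}g_\pi(G)\big)>\varepsilon\ \Longrightarrow\ \log M_n^*\ge nR+\tfrac12\log n+K-o(1).$$

Each hypothesis in (b) holds for some finite $K$. Thus Theorem 1 implies (1), uniformly on compact sets of $\varepsilon$, for arbitrary source alphabets.

**Corollary 2 (Exact constant).** Suppose that the optimal output distribution is unique. Suppose also that $\jmath(X)$, and $d(X,y)-d(X,y')$ for some $y,y'\in\operatorname{supp}q_*$, have infinite support. Then
$$\log M^*(n,D,\varepsilon)=nR+\sqrt{nV}\,t+\tfrac12\log n+\frac{\mu_3}{6V}(t^2-1)-\Psi(t)-\gamma+o(1).$$

*Proof.* A bounded lattice variable has finite support, so $\tau=0$. The support of the bounded vector $(d(X,y)-d(X,y'))_{y,y'\in\operatorname{supp}q_*}$ has an accumulation point. Small balls around that point give $\sigma=0$, so $\ell=\Gamma=0$. ∎

In the regular case, $\Psi$ is a quadratic polynomial given by reverse water-filling.

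**Proposition 3.** Suppose $V>0$, $\mathcal Q=\{q_*\}$ and $\operatorname{supp}q_*=\mathcal Y_0$. Write $\Sigma=\Sigma_{q_*}$. Let $z_i$ be the $i$th column of $\Sigma^{-1/2}$, let $\Pi$ be the orthogonal projection onto $\Sigma^{-1/2}\mathcal V$, and let $\nu_j$ be the eigenvalues of $\sum_{i=2}^m(\Pi z_i)(\Pi z_i)^{\mathsf T}$. With $\alpha_i=1-\|z_i-\Pi z_i\|^2$,
$$2\Psi(t)=\alpha_1t^2+\sum_{i=2}^m\alpha_i-\log(2\pi\det\Sigma)-\sum_j\big(\min\{\nu_j,1\}+\log^+\nu_j\big).$$

*Proof.* The cone $\mathcal V$ is a subspace, since $\sum q_*(y)v_y=0$ with positive coefficients. Put $z=\Sigma^{-1/2}(t,G',0)$ and $\zeta=\Pi z$. The only factor of $g_{q_*,v}(t,G')$ that depends on $v$ is $h_w(\zeta)=e^{-\|\zeta-w\|^2/2}$, where $w=\Sigma^{-1/2}v$. The other factors give the first three terms.

Let $h_*$ be the average of $h_w$ over a Gaussian $w$ with the mean and principal axes of $\zeta$ and variances $(\nu_j-1)_+$. Integrating coordinate by coordinate gives $\mathbb E[h_w(\zeta)/h_*(\zeta)]\le1$ for every $w$. By Jensen's inequality, $h_*$ maximizes the expected logarithm among all mixtures, and $2\mathbb E\log h_*(\zeta)$ is the last term. Finite mixtures approach this value by dominated convergence, after adding a small fixed atom. ∎

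For Hamming distortion, the term $\ell$ can be removed.

**Proposition 4.** Let $d$ be Hamming distortion on $\mathcal X=\mathcal Y$, let $P$ have full support, and suppose $V>0$. Put $\omega_n=\lambda e^{-\lambda(nD-\lfloor nD\rfloor)}/(1-e^{-\lambda})$. Then
$$-(1-\gamma)-\tau-o(1)\le\theta_n+\log\omega_n\le\tau/2+o(1).$$

Sections III and IV prove Theorem 1, and Section IV-D proves Proposition 4. We first give three examples.

1. *Finite alphabets.* If $|\operatorname{supp}P|\ge3$, then $V>0$ and $a=0$ for Lebesgue-almost every admissible $(d,D)$. Indeed, second differences of $d$ are generically incommensurable. Also, adding $c(x)$ to row $x$ and $\mathbb Ec(X)$ to $D$ adds $\lambda(c(x)-\mathbb Ec(X))$ to $\jmath(x)$. For these sources the remainder in (1) is determined to within $0.423$ nats.

2. *Squared error.* Corollary 2 applies to every bounded real source with infinite support, discrete or not, and every finite $\mathcal Y\subset\mathbb R$. A nontrivial combination $\sum_yc_ye^{-\lambda(x-y)^2}$ is analytic and nonconstant, so it takes each value finitely often on a bounded interval. This gives uniqueness of $q_*$ and infinite support of $\jmath(X)$. Differences of distortion columns are nonconstant affine functions.

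3. *Binary source.* For a Bernoulli($p$) source under Hamming distortion with $0<D<p<1/2$, we have $\lambda=\log\frac{1-D}D$ and $\tau=\log\frac{1-p}p$. With $q=\frac{p-D}{1-2D}$, Proposition 3 gives
$$\Psi(t)=\frac{t^2}2-\frac12\log\frac{8\pi\lambda^2D^2(1-D)^2q(1-q)}{p(1-p)}.$$

### C. The Reverse Distribution and a Local Limit Estimate

For words $x^n$ and $y^n$, write
$$J=\sum_i\jmath(x_i),\quad H=\lambda\sum_i(D-d(x_i,y_i)),\quad U=\frac1{\sqrt n}\sum_i\xi(x_i),\quad \bar v=\frac1{\sqrt n}\sum_iv_{y_i},$$
and split $U=(U_1,U')$. The word $y^n$ covers $x^n$ exactly when $H\ge0$. With $p_{y^n}=\prod_ip_{y_i}$,
$$\frac{dP^n}{dp_{y^n}}=e^{-J-H}\prod_is_{y_i}\le e^{-J-H}. \tag{2}$$
Under $p_{y^n}$, the vector $(U,H/\sqrt n)$ has mean $\bar v$. Constants $c,C>0$ may change from line to line.

**Lemma 5.** Every $q\in\mathcal Q$ is an optimal output distribution and satisfies $\sum_yq(y)r(X,y)=1$ almost surely. Some difference $d(X,y)-d(X,y')$ with $y,y'\in\operatorname{supp}q$ is nonconstant, and $\Sigma_q$ is nonsingular.

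*Proof.* The function $\sum_yq(y)r(\cdot,y)-1$ lies in the span of $\xi$ and is orthogonal to $\xi$, so it vanishes. Hence $q(y)r(x,y)$ is a test channel with output $q$, distortion $D$ and mutual information $R$.

If all the differences were constant, the $p_y$ with $q(y)>0$ would coincide, and so would equal $P$. Then $D=\sum_yq(y)\mathbb Ed(X,y)$, contrary to our assumption.

A null vector $(\alpha,\alpha_0)$ of $\Sigma_q$ makes $\langle\alpha,\xi(X)\rangle-\alpha_0\lambda d(X,y)$ constant for each $y\in\operatorname{supp}q$. Subtracting two of these gives $\alpha_0=0$, and then $\alpha=0$. ∎

We discard a null set of source letters so that almost sure identities of this kind hold everywhere. The next lemma follows the Fourier method of Stone and Breiman [13, Ch. 10].

**Lemma 6.** Let $(Z_n,Y_n)\in\mathbb R^k\times\mathbb R^{k'}$ be a deterministic vector plus a sum of $n$ independent, uniformly bounded vectors, with $\operatorname{Cov}Z_n\succeq cnI$.

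(i) For every unit cube $B$ and every $A\ge0$,
$$\Pr\big(Z_n\in B,\ \|(Z_n,Y_n)-\mathbb E(Z_n,Y_n)\|\ge A\sqrt n\big)\le Cn^{-k/2}e^{-cA^2}.$$

(ii) Suppose that the mean and covariance of $(Z_n,Y_n)/\sqrt n$ converge to those of a Gaussian vector $(Z,Y)$, and let $f_Z$ be the density of $Z$. Suppose that, for a discrete subgroup $\mathcal L\subset\mathbb R^k$, the summands $\zeta_{ni}$ of $Z_n$ satisfy
$$\frac1n\sum_i\big(1-|\mathbb Ee^{\mathrm i\langle\theta,\zeta_{ni}\rangle}|^2\big)\ge c\operatorname{dist}(\theta,\mathcal L)^2 \tag{3}$$
on each compact set of $\theta$ for large $n$, with $c$ depending on the set. Let $\Theta$ be an independent bounded *dither* whose characteristic function vanishes on $\mathcal L\setminus\{0\}$. Then
$$n^{k/2}\,\mathbb EF(Z_n+\Theta,Y_n/\sqrt n)\to f_Z(0)\int\mathbb E[F(z,Y)\mid Z=0]\,dz$$
for every bounded $F$ of bounded support that is continuous almost everywhere for the limit measure.

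*Proof.* (i) Esseen's concentration inequality gives
$$\Pr(Z_n\in B)\le C\int_{\|\theta\|\le c}|\mathbb Ee^{\mathrm i\langle\theta,Z_n\rangle}|\,d\theta\le Cn^{-k/2}.$$
We may assume $A\le C\sqrt n$, since otherwise the event is empty. Tilt the law exponentially along one signed coordinate, with parameter $c'A/\sqrt n$ for a small $c'$. Covariances change by bounded factors, so the same bound holds for the tilted law. On the event that this coordinate deviates by $A\sqrt{n/(k+k')}$, Hoeffding's lemma bounds the likelihood ratio by $e^{-cA^2}$. Now sum over the signed coordinates.

(ii) Take a strictly positive integrable function $w(z)=\int\check w(\theta)e^{\mathrm i\langle\theta,z\rangle}d\theta$ with $\check w$ continuous and compactly supported. For fixed $\alpha$ and $\omega$,
$$\mathbb E\big[w(Z_n+\Theta)e^{\mathrm i\langle\alpha,Z_n+\Theta\rangle+\mathrm i\langle\omega,Y_n\rangle/\sqrt n}\big]=\int\check w(\theta-\alpha)\,\mathbb Ee^{\mathrm i\langle\theta,\Theta\rangle}\,\mathbb Ee^{\mathrm i\langle\theta,Z_n\rangle+\mathrm i\langle\omega,Y_n\rangle/\sqrt n}\,d\theta .$$
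Apply $1-\cos(x+x')\ge\frac12(1-\cos x)-\frac12x'^2$ to the symmetrized summands. By (3), the last expectation is $O(e^{-cn\operatorname{dist}(\theta,\mathcal L)^2})$.

Multiply by $n^{k/2}$, rescale by $\sqrt n$ around each of the finitely many relevant points of $\mathcal L$, and use dominated convergence. Nonzero points contribute nothing because of the dither. By the central limit theorem, the origin contributes
$$f_Z(0)\,\mathbb E[e^{\mathrm i\langle\omega,Y\rangle}\mid Z=0]\int w(z)e^{\mathrm i\langle\alpha,z\rangle}dz.$$
Lévy's continuity theorem gives weak convergence of the $w$-weighted measures. Test them against $F/w$. ∎

For a bounded vector $\zeta$, the function $1-|\mathbb Ee^{\mathrm i\langle\theta,\zeta\rangle}|^2$ is smooth, is periodic under its zero set, and has Hessian $2\operatorname{Cov}\zeta$ at the origin. So (3) holds whenever finitely many fixed laws each occur linearly often and their covariances have a nonsingular sum. In that case $\mathcal L$ is their common zero set.

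For $V>0$, put $\tilde J=J-b_n+\Theta$, with $\Theta$ independent and uniform on $[-\tau/2,\tau/2]$. Write $c_t=\varphi(t)/\sqrt V$. Lemma 6 gives
$$\sqrt n\,\mathbb EF(\tilde J,U')\to c_t\int\mathbb EF(z,G')\,dz. \tag{4}$$
Also $U_1\to t$ uniformly while $\tilde J$ stays bounded.

By the Edgeworth expansion [14, XVI.4, Theorems 1 and 2], the distribution function of $(J+\Theta-nR)/\sqrt{nV}$ is, uniformly in $x$,
$$1-\mathsf Q(x)+\frac{\mu_3(1-x^2)\varphi(x)}{6V^{3/2}\sqrt n}+o(n^{-1/2}).$$
Therefore
$$\Pr(\tilde J>0)=\varepsilon_n+o(n^{-1/2}). \tag{5}$$
Finally, the standard Gumbel distribution has mean $\gamma$, so for every real $x$,
$$\int_{\mathbb R}\big[\psi_\kappa(e^{x-z})-\mathbf 1\{z>0\}\big]dz=-x-\gamma-\Gamma. \tag{6}$$
The same identity holds without $\Gamma$ when $\psi_\kappa(\cdot)$ is replaced by $\exp(-\,\cdot\,)$.

## III. Achievability Proof of Theorem 1

We draw codewords independently, choosing the law of their types on the scale $n^{-1/2}$ so as to realize the profile $g_\pi$.

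### A. Distortion Balls Under a Shaped Ensemble

By Hoeffding's inequality, there are sets $\mathcal G_n\subset\mathcal X^n$ of probability $1-o(1/n)$ with two properties. On $\mathcal G_n$ we have $\|U\|\le\log n$. The empirical law of the rows $d(x_i,\cdot)$ converges weakly to the law of $d(X,\cdot)$, uniformly on $\mathcal G_n$.

**Lemma 7.** (i) For large $n$ and $x^n\in\mathcal G_n$,
$$q_*^n(H\ge0)\ge cn^{-1/2}e^{-J-C\|U\|^2}.$$

(ii) Given $\pi$ and $\delta>0$, there are distributions $\mathbf Q_n$ on $\mathcal Y^n$ such that, whenever $x^n\in\mathcal G_n$ and $U\to u$,
$$\liminf_n\sqrt n\,e^J\,\mathbf Q_n(H\ge0)\ge e^{-\ell-\delta(1+\|u\|)}g_\pi(u).$$

*Proof.* (i) Let $W(y|x)=q_*(y)r(x,y)$. Then $q_*^n(H\ge0)\ge e^{-J-B}\,W^n(0\le H\le B\mid x^n)$. Under $W^n(\cdot|x^n)$, the variable $H$ has mean $O(\sqrt n\|U\|)$, and its variance is at least $cn$ by Lemma 5. An exponential tilt with parameter $O(\|U\|/\sqrt n)$ centers $H$. On $\{0\le H\le B\}$ this costs a factor of at least $ce^{-C\|U\|^2}$. For a large constant $B$, the Berry–Esseen theorem gives this event tilted probability at least $c/\sqrt n$.

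(ii) By mixing, it suffices to treat one atom $(q,v)$, with $v=\sum_yw_yv_y$. Put
$$q_n=q+n^{-1/2}\Big(w-q\sum_yw_y\Big).$$
Under $q_n^n$, the vector $\bar v$ is asymptotically Gaussian with mean $v$. Let $\chi\ge0$ be continuous, positive at $v$, and supported near $v$. Define $\mathbf Q_n=\chi(\bar v)q_n^n/c_n$. The normalizer $c_n$ tends to some $c_\chi>0$. Under $\mathbf Q_n$, the law of $\bar v$ converges to a law $\pi_\chi$ supported near $v$.

Put $r_n(x)=\sum_yq_n(y)r(x,y)=1+n^{-1/2}\sum_yw_y(r(x,y)-1)$ and $W_n(y|x)=q_n(y)r(x,y)/r_n(x)$. Then
$$\mathbf Q_n(y^n)=c_n^{-1}\chi(\bar v)\,e^{-J-H}\prod_ir_n(x_i)W_n(y_i|x_i). \tag{7}$$
Along the given sequence, Taylor expansion shows that $\sum_i\log r_n(x_i)$ tends to an affine function $L(u)$.

The components of $\sum_yq(y)r(x,y)\big(\lambda(D-d(x,y)),v_y\big)$ lie in the span of $\xi$. Hence, under $W_n^n(\cdot|x^n)$, the mean of $(H/\sqrt n,\bar v)$ tends to an affine function of $u$. Its covariance tends to a fixed matrix. Let $(Z,Y)$ be the Gaussian limit, in which $\operatorname{Var}Z>0$ by Lemma 5, and put
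$$h(u,z)=c_\chi^{-1}e^{L(u)}f_Z(z)\,\mathbb E[\chi(Y)\mid Z=z].$$

We identify $h$ by computing in two ways the limit of
$$\mathbb E\sum_{y^n}\mathbf Q_n(y^n)\,e^{J+H}F(U,H/\sqrt n),$$
for continuous compactly supported $F$. By (7) and the central limit theorem, the limit is the integral of $F$ against $\varphi(u)h(u,z)$. Here $\mathcal G_n^c$ is negligible because $\prod_ir_n(x_i)\le e^{C\|U\|}$. By (2), the limit is also the integral of $F$ against $\int\varphi_{\Sigma_q}((u,z)-v')\,\pi_\chi(dv')$. Both densities are continuous, so
$$h(u,0)=\int g_{q,v'}(u)\,\pi_\chi(dv')\ge e^{-\delta(1+\|u\|)}g_{q,v}(u)$$
once the support of $\chi$ is small enough.

It remains to apply Lemma 6(ii) with $Z_n=H$ and $Y_n=\sqrt n\,\bar v$. The left side of (3) is at least
$$\frac cn\sum_i\sum_{y,y'\in\operatorname{supp}q}\big[1-\cos\big(\theta\lambda(d(x_i,y)-d(x_i,y'))\big)\big].$$
This function converges to its expectation locally uniformly, together with two derivatives. It is periodic under the zero set $\mathcal L$ of that expectation, so (3) holds.

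Every $\theta\in\mathcal L$ satisfies $\theta\Delta\in2\pi\mathbb Z$ on $\operatorname{supp}q$. A uniform dither $\Theta'$ on $[-\ell_q,0]$ is therefore admissible. Since
$$e^{-H}\mathbf 1\{H\ge0\}\ge e^{-\ell}e^{-(H+\Theta')}\mathbf 1\{H+\Theta'\ge0\},$$
equation (7) and Lemma 6 give the lower limit $e^{-\ell}h(u,0)$. ∎

### B. Completion of Achievability Proof

Let $V>0$. Draw $M=\lceil\sqrt n\,e^{b_n+K}\rceil$ codewords independently from $\mathbf Q_n'=(1-\delta)\mathbf Q_n+\delta q_*^n$. As in [3, Theorem 10], some code has excess-distortion probability $P_e\le\mathbb E\exp(-M\mathbf Q_n'(H\ge0))$.

We compare this bound with $\Pr(\tilde J>0)$. Outside the region $\{|\tilde J|\le L,\ \|U'\|\le A\}$, only $\tilde J\le0$ can contribute positively to the difference. On the slab $-j-1<\tilde J\le-j$, split according to whether the term $C\|U\|^2$ in Lemma 7(i) exceeds $j/2$. By Lemmas 6(i) and 7(i), the part of this slab in $\mathcal G_n$ contributes at most
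$$Cn^{-1/2}\big(e^{-cj}+\exp(-ce^{j/2})\big).$$
So the outside region contributes at most $Cn^{-1/2}(e^{-cL}+Le^{-cA^2})+o(1/n)$.

Inside the region, use Lemma 7(ii) and (4). Let $A\to\infty$ and then $L\to\infty$. By (5) and the exponential case of (6),
$$\limsup_n\frac{\sqrt n}{c_t}(P_e-\varepsilon_n)\le-\gamma-K+a-\mathbb E\log g_\pi(t,G')+O(\delta).$$
If $K>a-\gamma-\Psi(t)$, the right side is negative for suitable $\pi$ and $\delta$. This proves the upper bound in (a).

If $V=0$, then $J=nR$, and we take $b_n=nR$. Lemma 7(ii) and the central limit theorem give
$$\limsup_n P_e\le\mathbb E\exp\big(-(1-\delta)e^{K-\ell-\delta(1+\|G\|)}g_\pi(G)\big).$$
Letting $\delta\to0$ proves the first implication in (b). ∎

## IV. Converse Proof of Theorem 1

Fix $K$ and a sequence of codebooks of size $M=\lfloor\sqrt n\,e^{b_n+K}\rfloor$, with repetitions allowed. We assume $V>0$ until the end of Section IV-C. We first bound the mean number of covering codewords on small cells of source words. We then bound the probability that this number is zero.

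### A. The Mean Number of Covering Codewords

Call a codeword *relevant* if $\|\bar v\|\le n^{1/4}$ and at most $n^{1/4}$ of its letters lie outside $\mathcal Y_0$. For any other codeword and fixed $L$, (2) and Hoeffding's inequality give
$$\Pr(H\ge0,\ \tilde J\ge-L,\ \|U\|\le\log n)\le Ce^{-b_n-cn^{1/4}}.$$
Thus the irrelevant codewords together cover probability $o(1/n)$ within $\{\tilde J\ge-L\}$.

Uniformly over relevant codewords, the type is within $o(1)$ of $\mathcal Q$, by compactness, and $\bar v$ is within $o(1)$ of $\mathcal V$. Attach to each relevant codeword a nearest pair $(q,v)$. Let $\pi_n$ be the subprobability measure that gives mass $1/M$ to each attached pair.

Let $H_j$ be the value of $H$ for the $j$th relevant codeword, and put $N(h)=\#\{j:H_j\ge h\}$. A *cell* is an event
$$E=\{z\le\tilde J<z',\ U'\in B\},$$
where $z<z'$ are fixed and $B$ is a fixed bounded box of positive volume. Put
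$$\Lambda_n=e^{K+a-z}\,\mathbb E[g_{\pi_n}(t,G')\mid G'\in B].$$
This sequence is bounded.

**Lemma 8.** For each cell $E$ and each fixed $h$,
$$\mathbb E[N(h)\mid E]\le\Lambda_ne^{-h}+o(1). \tag{8}$$
Moreover, for large $n$ and all $h$ and $L$,
$$\mathbb E[N(h)\mid E]\le C_Ee^{-h},\qquad \Pr(N(0)\ge1,\ \tilde J\ge L)\le Cn^{-1/2}e^{-L}. \tag{9}$$

*Proof.* By Lemma 5, $\operatorname{Cov}(J,H)\succeq cnI$ under $p_{y^n}$, uniformly over relevant codewords. By Lemma 6(i), each unit square has probability at most $C/n$. Summing the weight (2) over unit squares proves (9), since $\Pr(E)\asymp n^{-1/2}$.

For (8), consider any sequence of relevant codewords and pass to a subsequence along which the attached $q$ converges. Call the limit $q$ again. Let $\tilde H=H+\Theta'$, with $\Theta'$ independent and uniform on $[0,\ell_q]$. By (2),
$$\Pr(E,\ H\ge h)\le e^{-b_n+a-z}\,\mathbb E_{p_{y^n}}\big[e^{-\tilde H}\mathbf 1\{\tilde H\ge h\}\mathbf 1_E\big].$$
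If $\|v\|\to\infty$, the expectation is $o(1/n)$ by Lemma 6(i).

Otherwise we may assume that $v$ converges. We apply Lemma 6(ii) with $Z_n=(J-b_n,H)$ and $Y_n=\sqrt n\,U'$. A vector $\theta$ lies in $\mathcal L$ when $\theta_1\jmath(X)-\theta_2\lambda d(X,y)$ is constant modulo $2\pi$ for each $y\in\operatorname{supp}q$. This implies $\theta_2\Delta\in2\pi\mathbb Z$.

If $\theta_2\ne0$, the characteristic function of $\Theta'$ therefore vanishes at $\theta_2$. If $\theta_2=0\ne\theta_1$, that of $\Theta$ vanishes at $\theta_1$. So the dither $(\Theta,\Theta')$ is admissible, and the expectation equals
$$\frac{e^{-h}(z'-z)}{n\sqrt V}\int_B\varphi_{\Sigma_q}((t,u',0)-v)\,du'+o(1/n).$$
Since the sequence was arbitrary, the resulting upper bound is uniform over relevant codewords. Sum over them and divide by $\Pr(E)\sim n^{-1/2}c_t(z'-z)\Pr(G'\in B)$. ∎

### B. The Probability That No Codeword Covers

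Fix a cell $E$. In this subsection, probabilities and expectations involving $X^n$ are conditional on $E$. Under this conditioning $X^n$ is exchangeable.

Assume for now that $\sigma<\eta$, where $\eta$ is below a small absolute constant. Then $\mathcal Q=\{q_*\}$, and we can choose $\mathcal S$ with $0<\|\Delta\|_{\mathcal S}\le\eta$.

A *swap* picks two positions independently and uniformly from $\{i:X_i\in\mathcal S\}$ and exchanges their letters. It preserves the law of $X^n$. Let $\Delta_j$ be the resulting change in $H_j$.

Let $\nu$ be the law of $\Delta(X,Y,X',Y')$ for two independent pairs with distribution $q_*(y)p_y(dx)$, conditioned on $X,X'\in\mathcal S$. It is supported on $[-\eta,\eta]$ and has second moment $\rho>0$. Since
$$e^\Delta=\frac{r(x',y)\,r(x,y')}{r(x,y)\,r(x',y')}\qquad\text{and}\qquad\sum_yq_*(y)r(x,y)=1,$$
we have
$$\int e^x\,\nu(dx)=1. \tag{10}$$

**Lemma 9.** Fix $h$ and $\delta>0$. With probability tending to one, the following hold for all $j,j'$ with $H_j,H_{j'}\ge h$.

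(i) The law of $\Delta_j$ given $X^n$ is within Lévy distance $\delta$ of $\nu$.

(ii) $c_{jj'}:=\mathbb E[e^{\Delta_j+\Delta_{j'}}\mid X^n]\ge1-\delta$.

*Proof.* The fraction of positions with $X_i\in\mathcal S$ tends to $P(\mathcal S)$ in probability, by Hoeffding's inequality and $\Pr(E)\asymp n^{-1/2}$.

(i) For bounded continuous $F$ and a relevant codeword, consider
$$n^{-2}\sum_{i,i'}\mathbf 1\{X_i,X_{i'}\in\mathcal S\}\,F(\Delta(X_i,y_i,X_{i'},y_{i'})).$$
Under $p_{y^n}$, without conditioning, its mean is $P(\mathcal S)^2\int F\,d\nu+o(1)$. By the bounded differences inequality, any fixed deviation has probability at most $Ce^{-cn}$. By (2), changing measure on $E\cap\{H\ge h\}$, summing over codewords and conditioning on $E$ cost only a factor $O(n)$. Finitely many test functions $F$ suffice.

(ii) Perform $T$ successive swaps, with $T$ large and fixed. A swap changes each $H_j$ by at most a constant $B_0$, and each $c_{jj'}$ by $O(1/n)$. A pair that violates (ii) at time $T$ must therefore start with $H_j,H_{j'}\ge h-B_0T$ and $c_{jj'}\le1-2\delta/3$.

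For such a pair and large $n$, each swap multiplies the expectation of $e^{H_j+H_{j'}}$ by at most $1-\delta/2$. Given the initial word, Markov's inequality and the union bound show that a violation at time $T$ has probability at most
$$e^{-2h}(1-\delta/2)^T\,S^2,\qquad S=\sum_je^{H_j}\mathbf 1\{H_j\ge h-B_0T\}.$$
By (9), some initial $H_j$ exceeds $T$ with probability $O(e^{-T})$, and the terms of $S$ with $H_j\le T$ have total mean $O(T)$. Hence $S\le T^2$ with probability $1-O(1/T)$.

The law at time $T$ equals the initial law. So the upper limit of the probability of a violation is at most $O(1/T)+e^{-2h}T^4(1-\delta/2)^T$. Let $T\to\infty$. ∎

The next lemma replaces the joint increments by independent ones, with an error that does not depend on their number.

**Lemma 10.** There are absolute constants $c_1,C_1>0$ with the following property. Let $\beta\ge1$ with $\beta\eta\le c_1$, and let $f:\mathbb R\to(0,1)$ satisfy
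$$0\le-f'\le\beta f(1-f),\qquad|f''|\le\beta^2f(1-f). \tag{11}$$
Let $\Delta_1,\dots,\Delta_N$ each have law $\nu$, with $\mathbb Ee^{\Delta_j+\Delta_{j'}}\ge1$ for all $j,j'$. Then, for all real $h_1,\dots,h_N$,
$$\mathbb E\prod_jf(h_j+\Delta_j)\ge\prod_j\mathbb Ef(h_j+\Delta_j)-C_1\beta^3\eta\rho .$$

*Proof.* Put
$$w_j=1-\mathbb Ef(h_j+\Delta_j),\qquad w=\sum_jw_j,\qquad u_j=\frac{f(h_j+\Delta_j)}{1-w_j}-1,\qquad\delta_j=e^{\Delta_j}-1.$$
Then $\mathbb Eu_j=\mathbb E\delta_j=0$ and $\mathbb E\delta_j\delta_{j'}\ge0$.

By (11), both $f$ and $1-f$ vary by bounded factors on $[h_j-\eta,h_j+\eta]$. Taylor expansion in $\delta_j$ gives
$$u_j=-\alpha_j\delta_j+e_j,\qquad0\le\alpha_j\le C\beta w_j,\qquad|e_j|\le C\beta^2w_j(\delta_j^2+\rho),$$
with $\alpha_j$ deterministic. Since $\mathbb E|\delta_j|^3\le C\eta\rho$ and $\rho\le\eta^2$,
$$\|u_j\|_3\le C\beta w_j(\eta\rho)^{1/3},\qquad\|e_j\|_{3/2}\le C\beta^2w_j(\eta\rho)^{2/3}.$$
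Now $u_ju_{j'}=\alpha_j\alpha_{j'}\delta_j\delta_{j'}+e_ju_{j'}-\alpha_j\delta_je_{j'}$. The first term has nonnegative mean, so Hölder's inequality yields
$$\mathbb Eu_ju_{j'}\ge-C\beta^3\eta\rho\,w_jw_{j'}.$$

Let $S=\sum_j|u_j|$. Then $S\le C\beta\eta w\le w/2$ if $c_1$ is small, and $\mathbb ES^3\le C\beta^3\eta\rho\,w^3$. The terms of degree at least three in $\prod_j(1+u_j)$ total at most $S^3e^S$ in absolute value. Therefore
$$\mathbb E\prod_j(1+u_j)\ge1-C\beta^3\eta\rho\,(w^2+w^3e^{w/2}).$$
Multiply by $\prod_j(1-w_j)$, which is at most $e^{-w}$. The function $e^{-w}(w^2+w^3e^{w/2})$ is bounded, so the claim follows. ∎

We now drop the assumption on $\sigma$.

**Proposition 11.** There is an absolute constant $C_0$ such that, with $\kappa=\min\{1,C_0\sigma^{1/5}\}$, every cell satisfies
$$\Pr(N(0)=0\mid E)\ge\psi_\kappa(\Lambda_n)-o(1).$$

*Proof.* The lower bound $1-\Lambda_n-o(1)$ follows from (8) and Markov's inequality. For large $C_0$, this settles every $\sigma$ above a small absolute constant. Otherwise take $\eta>\sigma$ as above, put $\beta=\eta^{-1/4}\ge4$, and define
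$$f_0(h)=\frac1{1+\beta e^{\beta h}},\qquad f_{i+1}(h)=\int f_i(h+x)\,\nu(dx),\qquad F_i=\mathbb E\prod_jf_i(H_j).$$
The function $f_0$ satisfies (11). By concavity of $f\mapsto f(1-f)$, so does every $f_i$. Since $f_0\le1/\beta$ on $[0,\infty)$,
$$\Pr(N(0)=0)\ge F_0-1/\beta. \tag{12}$$

*One swap.* We claim that, for each fixed $i$,
$$F_i\ge F_{i+1}-C_1\beta^3\eta\rho-o(1). \tag{13}$$
Invariance under the swap gives $F_i=\mathbb E\prod_jf_i(H_j+\Delta_j)$. We have $1-f_i(h)=O(e^{\beta h})$. By (9), deleting the codewords with $H_j<-L$ therefore changes this expectation, and $F_{i+1}$, by $O(e^{-L})$.

Also by (9), the number of remaining codewords and their values $H_j$ are tight. By Lemma 9, there are events of probability tending to one on which its conclusions hold with $h=-L$ and $\delta\to0$. Along such source words, every weak limit of the joint law of the remaining $\Delta_j$ satisfies the hypotheses of Lemma 10. By compactness, that lemma holds conditionally on $X^n$ up to an error tending to zero in probability. Take expectations and let $L\to\infty$ to obtain (13).

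*Many swaps.* By (10),
$$1-\int e^{x/2}\nu(dx)=\frac12\int(e^{x/2}-1)^2\nu(dx)\ge\frac\rho{10}.$$
Since $1-f_0(h)\le\min\{1,\beta e^{\beta h}\}\le2e^{h/2}$, it follows that $1-f_T(h)\le2e^{h/2-T\rho/10}$.

Take $T=\lceil20\rho^{-1}\log\beta\rceil$. Then $1-f_T(h)\le1/\beta$ for $h\le\log\beta$. With $\beta'=\beta/(\beta-1)$, this gives
$$\prod_jf_T(H_j)\ge\exp\Big(-\beta'\sum_j(1-f_T(H_j))\Big)-N(\log\beta).$$
By (10) again,
$$\int(1-f_T(h))e^{-h}dh=\int(1-f_0(h))e^{-h}dh\le\beta'\beta^{1/\beta}.$$
Write $\sum_j(1-f_T(H_j))=\int(-f_T'(h))N(h)\,dh$. By (8), (9) and dominated convergence, its mean is at most $\beta'\beta^{1/\beta}\Lambda_n+o(1)$. Jensen's inequality now yields
$$F_T\ge\exp(-\beta'^2\beta^{1/\beta}\Lambda_n)-\Lambda_n/\beta-o(1).$$

Combine this with (12) and $T$ applications of (13). Since $\beta^3\eta=1/\beta$,
$$\Pr(N(0)=0)\ge e^{-\Lambda_n}-C\,\frac{\log\beta+\Lambda_n}\beta-o(1),$$
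with $C$ absolute. If $\Lambda_n\le\log\beta$, the error term is at most $C_0\eta^{1/5}$. Otherwise $e^{-\Lambda_n}\le\eta^{1/4}$, and the bound $e^{-\Lambda_n}-C_0\eta^{1/5}$ holds trivially. Let $\eta\downarrow\sigma$. ∎

### C. Completion of Converse

Fix $\delta>0$ and put $\bar g_n=g_{\pi_n}+\delta g_{q_*,0}$. These functions are equicontinuous on compact sets and satisfy
$$|\log\bar g_n(u)|\le C_\delta(1+\|u\|^2),\qquad\mathbb E\log\bar g_n(t,G')\le\Psi(t)+\log(1+\delta). \tag{14}$$

Let $B_A=[-A,A]^{m-1}$ and $L=A^3$. Partition $[-L,L)\times B_A$ into finitely many cells. Apply (4) and Proposition 11 to each cell, and let the mesh tend to zero after $n\to\infty$.

Two regions with $\tilde J>0$ remain. On $\{\tilde J\ge L\}$, the covered probability is bounded by (9). The event $\{0<\tilde J<L,\ U'\notin B_A\}$ is bounded by Lemma 6(i). Using (5), the excess-distortion probability $P_e$ satisfies
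$$\frac{\sqrt n}{c_t}(P_e-\varepsilon_n)\ge\mathbb E\bigg[\mathbf 1_{B_A}(G')\int_{-L}^L\Big(\psi_\kappa\big(e^{K+a-z}\bar g_n(t,G')\big)-\mathbf 1\{z>0\}\Big)dz\bigg]-Ce^{-L}-CLe^{-cA^2}-o(1).$$

Extending the integral over $z>L$ only decreases it. Extending it over $z<-L$ adds an amount that vanishes as $A\to\infty$, because $\psi_\kappa(x)\le e^{-x}$ and $\log\bar g_n\ge-C_\delta A^2$ on $B_A$. By (6) and (14), letting $A\to\infty$ and then $\delta\to0$ gives
$$\liminf_n\frac{\sqrt n}{c_t}(P_e-\varepsilon_n)\ge-\gamma-\Gamma-K-a-\Psi(t).$$
If $K<-\Psi(t)-\gamma-\Gamma-a$, every code of size $M$ therefore fails for large $n$. This proves the lower bound in (a).

For $V=0$, take $b_n=nR$ and cells $E=\{U\in B\}$. Lemma 8 holds with the same proof, using $Z_n=H$ and $\Lambda_n=e^{K+\ell}\mathbb E[g_{\pi_n}(G)\mid G\in B]$. Section IV-B is unchanged. Summing over fine cells gives $P_e\ge\mathbb E\psi_\kappa(e^{K+\ell}g_{\pi_n}(G))-o(1)$, which proves the second implication in (b). This completes the proof of Theorem 1. ∎

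### D. Hamming Distortion

*Proof of Proposition 4.* Here $H\in\lambda(nD+\mathbb Z)$. Dither $H$ uniformly over an interval of length $\lambda$. Then $e^{-H}\mathbf 1\{H\ge0\}$ is a step function of the dithered variable, with integral $\omega_n$. If this dither is admissible, $\omega_n$ replaces $e^{-\ell}$ in Lemma 7(ii) and $e^{\ell}$ in (8) at $h=0$. The two completions then apply with $\kappa=1$, along any subsequence on which $nD-\lfloor nD\rfloor$ converges.

In Lemma 7, the dither is admissible because $d(y,y')-d(y,y)=1$ for $y\ne y'$.

In Lemma 8 with $|\mathcal X|\ge3$, it is admissible because $\ell_q=\lambda$ for all $q$. To see this, take $x=y$ and $x'\notin\{y,y'\}$ in the definition of $\Delta$.

In Lemma 8 with $|\mathcal X|=2$, we have $\mathcal L=\{(\pi i/\tau,\pi j/\lambda):i\equiv j\bmod2\}$. It then suffices to take $\Theta$ uniform on $[-\tau,\tau]$. This preserves (4) and (5), and replaces $\tau/2$ by $\tau$ in the converse. ∎

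## V. Conclusion and Future Work

The bounded remainder in (1) is governed by three quantities: a skewness correction, a Gaussian optimization over codeword types, and the overlap of distortion balls. For the sources of Corollary 2, the overlap costs exactly what it costs a random code, so the constant is determined.

For a fixed finite nonlattice source, an interval of length $\Gamma\le1-\gamma$ remains. We conjecture that its random coding endpoint is correct. Lemma 9 does not need small swaps, but Lemma 10 does, because large swaps are sensitive to correlations among three or more codewords. Controlling those correlations is the missing step.
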